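\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}

\def\bG{{\bar G}}
\def\bK{{\bar K}}
\def\bN{{\bar N}}
\def\sfactor#1#2{\Bigg[\begin{array}{@{}c@{}}#1\\#2\end{array}\Bigg]}
\def\sumS{\sum_{\{n_j\}\in{\cal S}}}

\newtheorem*{theo}{Theorem}
\newtheorem*{defi}{Definition}
\newtheorem{lemm}{Lemma}

\begin{document}

\title[Orthogonality in the Superintegrable Chiral Potts Model]%
{A Short Proof of the Orthogonality Relation in the Superintegrable
Chiral Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the orthogonality theorem of Au-Yang and Perk, for all $N$,
$L$ and $Q$, by comparing two logarithmic derivatives of a single
product of $N$ factors.
\end{abstract}

\section{Introduction}

The $N$-state chiral Potts model \cite{AMPTY,BPA} has a superintegrable
case \cite{vGR,Bax}, in which the spectrum breaks up into Ising-like
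sectors. For a chain of length $L$ there is one ground state sector for
each value of the spin shift quantum number $Q$, and its energies are
determined by the roots of a Drinfeld polynomial $P_Q(z)$.

Au-Yang and Perk constructed eigenvectors in these sectors using one
$\mathfrak{sl}_2$ algebra for each root, first for $Q=0$
\cite{APsu1,APsu2} and then for $Q\ne0$ \cite{APsu4}. Their generators
${\bf E}^{\pm}_{k,Q}$ act on the ferromagnetic state $|\Omega\rangle$
and its dual through certain polynomials $G_Q$ and $\bG_Q$, evaluated
at the $k$th root. The condition
\begin{equation}
\langle\Omega|{\bf E}^-_{i,Q}{\bf E}^+_{k,Q}|\Omega\rangle=\delta_{ik}
\end{equation}
then amounts to an orthogonality relation for these polynomials, which
is the main theorem of \cite{APsu3}.\footnote{We write (III.$n$) for
equation ($n$) of \cite{APsu3}.}

We know of two earlier routes to this theorem, both due to Au-Yang and
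Perk. In \cite{APsu3} a transformation of basic hypergeometric series,
taken in a root-of-unity limit, relates two families of auxiliary
$L$-fold sums. This leads to a recursion for the coefficients of the
sum in question, and the theorem follows on solving the recursion and
rearranging a triple sum. In \cite{APgen} those coefficients, together
with the ones for two different sectors needed in \cite{APmag}, are
found by evaluating a generating function ${\cal G}(t,u)$ completely.
That calculation uses MacMahon's partition analysis, inductions on
nested sums and partial fractions.

Here we observe that the theorem only requires the sum of
${\cal G}(t\omega^a,u\omega^{-a})$ over the $N$th roots of unity
$\omega^a$. This sum is a symmetric function of $N$ variables, and it
can be read off from a logarithmic derivative of a product of $N$
factors. A second logarithmic derivative of the same product expresses
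it through the Drinfeld polynomials. None of the machinery just
mentioned is needed.

Several ingredients are not new. The product formulae (\ref{prod}) are
from \cite{APsu2,APsu3}. The function ${\cal G}(t,u)$, and its form as
a sum over nondecreasing sequences with $L$ terms removed, are taken
from section 1 of \cite{APgen}. Identity (\ref{kernel}) is contained,
in expanded form, in section 5 of that paper. We also use the standard
generating functions for symmetric functions \cite[section I.2]{Mac}
and a classical property of cyclic tridiagonal determinants, of the
kind known as a Chambers relation \cite{Cham}. Our contribution is the
derivation of (\ref{kernel}) by the two lemmas of section 3. Every
identity needed for the theorem is proved below, with no condition on
$L$ modulo $N$ or on the roots.

\section{Drinfeld Polynomials and Generating Functions}

Fix integers $N\ge2$, $L\ge1$ and $0\le Q\le N-1$, and let
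$\omega=\rme^{2\pi\rmi/N}$, so that
$\prod_{a=0}^{N-1}(1-x\omega^a)=1-x^N$. The Drinfeld polynomial
collects every $N$th coefficient of
\begin{equation}
{\cal Q}(t)=\frac{(1-t^N)^L}{(1-t)^L}=\sum_{m=0}^{(N-1)L}c_mt^m,
\label{Q}\end{equation}
namely
\begin{equation}
\fl P_Q(z)=\sum_{m=0}^{m_Q}\Lambda^Q_mz^m,\qquad
\Lambda^Q_m=c_{mN+Q},\qquad m_Q=\lfloor((N-1)L-Q)/N\rfloor.
\label{P}\end{equation}

Let ${\cal S}$ be the set of integer vectors $\{n_j\}=(n_1,\dots,n_L)$
with $0\le n_j\le N-1$ and $n_1+\cdots+n_L=N$. For such a vector put
$N_j=\sum_{\ell<j}n_\ell$ and $\bN_j=\sum_{\ell>j}n_\ell$. As in
(III.7)--(III.9), let
\begin{eqnarray}
&&K_m(\{n_j\})=\sum_{{\{0\le r_j\le N-1\}}\atop{r_1+\cdots+r_L=m}}
\prod_{j=1}^L\sfactor{n_j+r_j}{r_j}\omega^{r_jN_j},
\label{K}\\
&&\sfactor{n+r}{r}=\prod_{i=1}^r\frac{1-\omega^{n+i}}{1-\omega^i},
\qquad 0\le n,r\le N-1,
\label{binom}\end{eqnarray}
and let $\bK_m(\{n_j\})$ be the same sum with $\bN_j$ in place of
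$N_j$. The polynomials in the theorem are
\begin{equation}
\fl G_Q(\{n_j\},z)=\sum_{m\ge0}K_{mN+Q}(\{n_j\})z^m,\qquad
\bG_Q(\{n_j\},z)=\sum_{m\ge0}\bK_{mN+Q}(\{n_j\})z^m.
\label{G}\end{equation}

The full generating functions of the $K_m$ and $\bK_m$ factorize:
\begin{eqnarray}
&&g(\{n_j\},t)\equiv\sum_{m\ge0}K_m(\{n_j\})t^m
=\frac{(1-t^N)^{L-1}}{\prod_{j=1}^L(1-t\omega^{N_j})},\nonumber\\
&&\bar g(\{n_j\},u)\equiv\sum_{m\ge0}\bK_m(\{n_j\})u^m
=\frac{(1-u^N)^{L-1}}{\prod_{j=1}^L(1-u\omega^{-N_j})}.
\label{prod}\end{eqnarray}
To see this, note first that for $0\le n\le N-1$
\begin{equation}
\phi_n(x)\equiv\frac{1-x^N}{\prod_{a=0}^n(1-x\omega^a)}
=\sum_{r=0}^{N-1}\sfactor{n+r}{r}x^r.
\label{phi}\end{equation}
Indeed, $\phi_n$ is a polynomial of degree less than $N$, with
$\phi_n(0)=1$ and $(1-x)\phi_n(x)=(1-x\omega^{n+1})\phi_n(\omega x)$.
So for $0<r<N$ its coefficient of $x^r$ is
$(1-\omega^{n+r})/(1-\omega^r)$ times that of $x^{r-1}$, as in
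(\ref{binom}). Now (\ref{K}) gives
$g=\prod_j\phi_{n_j}(t\omega^{N_j})$, in which the $j$th denominator is
the product of $1-t\omega^a$ over $N_j\le a\le N_{j+1}$. The factors
with $N_j<a\le N_{j+1}$, taken over all $j$, multiply to $1-t^N$. This
proves the formula for $g$. Reversing the order of the sites gives the
same formula for $\bar g$, with exponents $\bN_j=N-N_{j+1}$. Since
$N_1=0$ and $N_{L+1}=N$, these are the $-N_j$ modulo $N$ in a different
order.

\section{Main Theorem and Two Identities}

\begin{theo}[Au-Yang and Perk \cite{APsu3}]
Write
\begin{equation}
P_Q(z)=\Lambda^Q_{m_Q}\prod_{\ell=1}^{m_Q}(z-z_{\ell,Q}),
\label{roots}\end{equation}
with the roots listed according to multiplicity. For $1\le i,k\le m_Q$
one has
\begin{equation}
\sumS\bG_Q(\{n_j\},z_{i,Q})\,G_Q(\{n_j\},z_{k,Q})=-B_k\delta_{ik},
\label{ortho}\end{equation}
where
\begin{equation}
B_k=z_{k,Q}(\Lambda^Q_{m_Q})^2\prod_{\ell\ne k}(z_{k,Q}-z_{\ell,Q})^2.
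\label{B}\end{equation}
\end{theo}

We shall obtain the sum in (\ref{ortho}) from the polynomial
\begin{equation}
{\cal G}(t,u)=\sumS\bar g(\{n_j\},u)\,g(\{n_j\},t),
\label{calG}\end{equation}
using the following notation.

\begin{defi}
For independent variables $t$ and $u$, set $z=t^N$, $w=u^N$ and
\begin{equation}
C=(1-z)(1-w),\qquad x_a=\frac1{(1-t\omega^a)(1-u\omega^{-a})}=x_{a+N}.
\label{x}\end{equation}
Let $p_m=x_0^m+\cdots+x_{N-1}^m$, and define $h_m$ by the formal power
series
\begin{equation}
\fl H(y)=\prod_{a=0}^{N-1}\frac1{1-yx_a}=\sum_{m\ge0}h_my^m,
\qquad\hbox{so that}\quad\log H(y)=\sum_{m\ge1}\frac{p_m}{m}\,y^m.
\label{H}\end{equation}
For a function $F(t,u)$ write
\begin{equation}
\langle F\rangle=\sum_{a=0}^{N-1}F(t\omega^a,u\omega^{-a}),\qquad
\theta F=\frac1N\Bigl(t\frac{\partial F}{\partial t}
-u\frac{\partial F}{\partial u}\Bigr).
\label{ops}\end{equation}
\end{defi}

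\noindent The rotation $(t,u)\to(t\omega,u\omega^{-1})$ sends $x_a$ to
$x_{a+1}$, and it leaves $C$ and $H(y)$ unchanged. Our first identity
comes from differentiating $H$ with respect to $y$.

\begin{lemm}
The function (\ref{calG}) satisfies
\begin{equation}
\langle{\cal G}\rangle=LC^{L-1}(h_L-p_L).
\label{lem1}\end{equation}
\end{lemm}

\begin{proof}
By (\ref{prod}),
\begin{equation}
{\cal G}=C^{L-1}\sumS x_{N_1}x_{N_2}\cdots x_{N_L}.
\end{equation}
Enlarge the sum by dropping the bounds $n_j\le N-1$. This adds the $L$
vectors with one entry equal to $N$, each of which contributes $x_0^L$
because $x_N=x_0$. The enlarged sum runs over all sequences
$0=N_1\le N_2\le\cdots\le N_L\le N$. Such a sequence is specified by
how often each of $0,\dots,N$ occurs among $N_2,\dots,N_L$, so the
enlarged sum is the coefficient of $y^L$ in
\begin{equation}
yx_0\prod_{a=0}^{N}\frac1{1-yx_a}=\frac{yx_0}{1-yx_0}\,H(y).
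\end{equation}
Summing over the $N$ rotations turns this series into
\begin{equation}
\sum_{a=0}^{N-1}\frac{yx_a}{1-yx_a}\,H(y)
=y\frac{\partial H}{\partial y},
\end{equation}
whose coefficient of $y^L$ is $Lh_L$. Subtracting
$\langle Lx_0^L\rangle=Lp_L$ for the added vectors gives (\ref{lem1}).
\end{proof}

The second identity comes from applying $\theta$ to $H$.

\begin{lemm}
The polynomial (\ref{Q}) satisfies
\begin{equation}
\theta\langle{\cal Q}(t){\cal Q}(u)\rangle=(z-w)\,LC^{L-1}(h_L-p_L).
\label{lem2}\end{equation}
\end{lemm}

\begin{proof}
Since $C=\prod_{a=0}^{N-1}x_a^{-1}$, we have
\begin{equation}
D(y)\equiv\frac{C}{H(y)}
=\prod_{a=0}^{N-1}(1+tu-y-t\omega^a-u\omega^{-a}).
\label{D}\end{equation}
This polynomial is invariant under the rotation, so it contains only
monomials $t^ru^s$ with $r\equiv s$ modulo $N$. As $0\le r,s\le N$,
the only ones with $r\ne s$ are $t^N$ and $u^N$, and both have
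coefficient $\prod_a(-\omega^{\pm a})=-1$. The powers of $tu$ are
annihilated by $\theta$, so
\begin{equation}
\theta D(y)=w-z,\qquad\theta C=\theta D(0)=w-z.
\end{equation}
Therefore
\begin{equation}
\theta\log H(y)=\frac{\theta C}{C}-\frac{\theta D(y)}{D(y)}
=\frac{z-w}{C}\,\bigl(H(y)-1\bigr),
\end{equation}
and the coefficient of $y^L$ gives $\theta p_L=(z-w)Lh_L/C$. Finally,
${\cal Q}(t){\cal Q}(u)=C^Lx_0^L$, so the left-hand side of
(\ref{lem2}) is
\begin{equation}
\fl\theta(C^Lp_L)=C^L\,\theta p_L+LC^{L-1}p_L\,\theta C
=(z-w)\,LC^{L-1}(h_L-p_L),
\end{equation}
as claimed.
\end{proof}

The theorem follows by comparing the two lemmas.

\begin{proof}[Proof of the theorem]
From (\ref{lem1}) and (\ref{lem2}),
\begin{equation}
(z-w)\langle{\cal G}\rangle=\theta\langle{\cal Q}(t){\cal Q}(u)\rangle.
\label{master}\end{equation}
Keep only the monomials $t^ru^s$ with $r\equiv s\equiv Q$ modulo $N$,
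that is, those of the form $(tu)^Qz^mw^n$. This selection commutes with
$\theta$, with $\langle\,\cdot\,\rangle$ and with multiplication by
$z-w$. On such a monomial $\langle\,\cdot\,\rangle$ is multiplication
by $N$, and $\theta$ is multiplication by $m-n$. Using the definitions
(\ref{P}) and (\ref{G}) and cancelling $N(tu)^Q$, we obtain
\begin{equation}
\fl(z-w)\sumS\bG_Q(\{n_j\},w)\,G_Q(\{n_j\},z)
=zP'_Q(z)P_Q(w)-wP'_Q(w)P_Q(z).
\label{kernel}\end{equation}
At $w=z_{i,Q}$ the right-hand side is $-z_{i,Q}P'_Q(z_{i,Q})P_Q(z)$.
Dividing by $z-z_{i,Q}$ and using (\ref{roots}) gives the identity of
polynomials in $z$
\begin{equation}
\fl\sumS\bG_Q(\{n_j\},z_{i,Q})\,G_Q(\{n_j\},z)
=-z_{i,Q}(\Lambda^Q_{m_Q})^2
\prod_{\ell\ne i}(z_{i,Q}-z_{\ell,Q})(z-z_{\ell,Q}).
\label{onevar}\end{equation}
Now put $z=z_{k,Q}$. If $k\ne i$, the factor with $\ell=k$ vanishes.
If $k=i$, the right-hand side is $-B_k$.
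\end{proof}

Equation (\ref{onevar}) is the corollary drawn at the end of
\cite{APsu3} under the assumption that the roots are distinct. Also,
the sum in (\ref{kernel}) is symmetric in $z$ and $w$, so $G_Q$ and
$\bG_Q$ may be interchanged in (\ref{onevar}) for all complex $z$.
Although we have not needed it, the roots of $P_Q$ are known to be
negative and distinct, by an interlacing argument
\cite[section 3]{Joch} that goes back to Fisk \cite{Fisk}. Hence
$B_k\ne0$.

Lastly, the coefficient formula on which the proof in \cite{APsu3} is
based can be recovered from (\ref{kernel}). Let $\Theta_{\ell,m}$ be
the coefficient of $w^\ell z^m$ in the sum there, and put
$\Theta_{\ell,-1}=0$ and $\Lambda^Q_n=0$ for $n>m_Q$. The coefficient
of $w^{\ell+1}z^m$ in (\ref{kernel}) gives
$\Theta_{\ell,m}-\Theta_{\ell+1,m-1}
=(\ell+1-m)\Lambda^Q_m\Lambda^Q_{\ell+1}$, so that
\begin{equation}
\Theta_{\ell,m}
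=\sum_{j=0}^m(\ell+1+m-2j)\Lambda^Q_j\Lambda^Q_{\ell+1+m-j},
\end{equation}
in agreement with (III.44).

\end{document}
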